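\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Normal states of type III factors\\ and the Fourier basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi_1,\dots,\varphi_k$ be normal states on a type III factor $M$
with separable predual, and let $\rho$ be a faithful state on a finite
dimensional $C^*$-algebra $A$. Kawahigashi, Ogata and St\o rmer proved that
$A$ has a unital embedding into $M$ under which every $\varphi_n$ restricts
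to $\rho$. We give a short proof which needs neither a Lyapunov theorem nor
any other convexity argument. One explicit system of matrix units on
$L^2(\T)\otimes L^2(\T)$ takes care of one self-adjoint functional, and
several states are handled by composing the resulting endomorphisms.
\end{abstract}

\section{Introduction}

Let $M$ be a type III factor with separable predual. Finitely many normal
states on $M$, however different, can be made to agree on a copy of any given
finite dimensional $C^*$-algebra, and their common restriction can be any
faithful state. This is the main theorem of Kawahigashi, Ogata and St\o rmer
\cite{KOS}. It implies that a normal state can be moved by an inner
automorphism $\Ad u:x\mapsto u^*xu$ so as to agree with a given faithful
normal state on a given finite dimensional subalgebra. (The precise statements
are Theorem \ref{main} and Corollary \ref{unitary}.) This is an exact,
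finite dimensional counterpart of the approximate transitivity theorem of
Connes and St\o rmer \cite{CS} for type III$_1$ factors.

In Section \ref{three} we prove the theorem by a direct construction. Its only
analytic ingredient is the diagonalization of a self-adjoint trace class
operator. Section \ref{infinite} records that the same argument embeds the
algebra of all bounded operators on a separable Hilbert space, and that $M$
may be any properly infinite von Neumann algebra.

The only earlier proof known to us is the one in \cite{KOS}. It rests on a
noncommutative Lyapunov theorem of Akemann and Anderson \cite{AA}, which is
proved there from weak compactness and the Krein--Milman theorem, in the
manner of Lindenstrauss \cite{L}. That theorem is applied repeatedly in two
successive inductions, the first producing the diagonal matrix units and the
second the off-diagonal ones. We keep from \cite{KOS} the routine reduction to
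a statement about matrix units. The Lyapunov theorem and both of these
inductions are replaced by formula (\ref{units}) below and a short induction
on the number of states.

The two ingredients of that formula are classical. The first is that a
multiplication operator on $L^2(\T)$ has constant diagonal in the Fourier
basis; for diagonals of projections in general, see Kadison \cite{K}. The
second is the use of a shift on an auxiliary tensor factor to remove
off-diagonal terms, as in the generalized Bell bases of quantum information
theory \cite{W}. Together they give an orthonormal basis all of whose vectors
induce the same state on a type I subfactor. Related bases of
$\C^d\otimes\C^d$, whose vectors have prescribed Schmidt coefficients, were
constructed for $d=2,4,8$ by Pimpel, Renner and Tavakoli \cite{PRT}.

Our point is that such a basis can be made the eigenbasis of any
self-adjoint normal functional, whether positive or not. Applied to the
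difference of two states, this makes them equal on a subalgebra isomorphic to
the original one, so that the step can be repeated.

\section{Factors of type III}\label{three}

We prove the following two results, which are Theorem 2.1 and Corollary 2.2
of \cite{KOS}. All homomorphisms are $*$-homomorphisms.

\begin{thm}\label{main}
Let $\varphi_1,\dots,\varphi_k$ be normal states on a type III factor $M$ with
separable predual. For every finite dimensional $C^*$-algebra $A$ and every
faithful state $\rho$ on $A$, there is a unital injective homomorphism
$\pi:A\to M$ such that
\[
\varphi_n\circ\pi=\rho,\quad n=1,\dots,k.
\]
\end{thm}

\begin{cor}\label{unitary}
Let $M$ and $\varphi_1,\dots,\varphi_k$ be as above, and let $\omega$ be a
faithful normal state on $M$. For every finite dimensional $C^*$-subalgebra
$A\subset M$, there is a unitary $u\in M$ such that
\[
\varphi_n\circ\Ad u\vert_A=\omega\vert_A,\quad n=1,\dots,k.
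\]
\end{cor}

The plan is to restrict the states to a type I$_\infty$ subfactor of $M$, where
they have density operators. Lemma \ref{one} treats a single self-adjoint
functional on such a factor, and Lemma \ref{several} iterates it.

Throughout, $\cH$ is a separable infinite dimensional Hilbert space, and $\cK$
is a nonzero separable Hilbert space of finite or infinite dimension. A system
of matrix units $\{e_{ij}\}_{i,j\in I}$ in a von Neumann algebra $N$ is
required to satisfy $\sum_i e_{ii}=1$ strongly. We use two textbook facts
\cite[Chapter 6]{KR}. Mutually orthogonal, equivalent projections with sum $1$
form the diagonal of a system of matrix units. Such a system is the image of
the standard one under a unital normal homomorphism $B(\ell^2(I))\to N$.

\begin{lem}\label{one}
Let $\psi$ be a self-adjoint normal functional on $B(\cH)$ and $\rho$ a faithful
normal state on $B(\cK)$. Then there is a unital normal homomorphism
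$\pi:B(\cK)\to B(\cH)$ with $\psi\circ\pi=\psi(1)\rho$.
\end{lem}

\begin{proof}
An eigenbasis for the density operator of $\rho$ gives matrix units
$\{v_{ij}\}$ of $B(\cK)$, indexed by a set of positive integers, with
$\rho(v_{ij})=\delta_{ij}\lambda_i$, $\lambda_i>0$ and $\sum_i\lambda_i=1$.
Cut the unit circle $\T$, with normalized Lebesgue measure, into arcs of
measures $\lambda_i$. Their indicator functions act on $L^2(\T)$ as projections
$f_{ii}$ of infinite rank with sum $1$. Extend these in any way to a system of
matrix units $\{f_{ij}\}$. Let $w$ be the unitary of multiplication by $z$ on
$L^2(\T)$.

The density operator of $\psi$ is self-adjoint and of trace class, so $\cH$ has
an orthonormal basis of its eigenvectors. Index this basis by $\Z^2$, and
identify $\cH$ with $L^2(\T)\otimes L^2(\T)$ so that it becomes the Fourier basis
$\xi_{ab}=z^a\otimes z^b$. Thus
$\psi(x)=\sum_{a,b}\mu_{ab}\langle x\xi_{ab},\xi_{ab}\rangle$, where the
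eigenvalues $\mu_{ab}$ are absolutely summable with sum $\psi(1)$. The operators
\begin{equation}\label{units}
e_{ij}:=f_{ij}\otimes w^{i-j}
\end{equation}
form a system of matrix units in $B(\cH)$. Since $|z^a|=1$ on $\T$, we have
\[
\langle e_{ij}\xi_{ab},\xi_{ab}\rangle
=\langle f_{ij}z^a,z^a\rangle\,\langle z^{b+i-j},z^b\rangle
=\delta_{ij}\langle f_{ii}z^a,z^a\rangle
=\delta_{ij}\lambda_i
\]
for all $a,b$. Hence $\psi(e_{ij})=\psi(1)\rho(v_{ij})$, and the normal
homomorphism given by $\pi(v_{ij})=e_{ij}$ is as required.
\end{proof}

We now pass to several states.

\begin{lem}\label{several}
Let $\varphi_1,\dots,\varphi_k$ be normal states on $B(\cH)$ and $\rho$ a
faithful normal state on $B(\cK)$. Then there is a unital normal homomorphism
$\pi:B(\cK)\to B(\cH)$ with $\varphi_n\circ\pi=\rho$ for $n=1,\dots,k$.
\end{lem}

\begin{proof}
For $k=1$ this is Lemma \ref{one}. For $k>1$, apply Lemma \ref{one} to
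$\psi=\varphi_k-\varphi_1$ and any faithful normal state on $B(\cH)$. As
$\psi(1)=0$, we get a unital normal endomorphism $\theta$ of $B(\cH)$ with
$\varphi_k\circ\theta=\varphi_1\circ\theta$. By induction on $k$, there is a
unital normal homomorphism $\pi':B(\cK)\to B(\cH)$ with
$(\varphi_n\circ\theta)\circ\pi'=\rho$ for $n<k$. Take $\pi=\theta\circ\pi'$.
\end{proof}

The theorem follows by restriction.

\begin{proof}[Proof of Theorem \ref{main}]
Since $M$ has no minimal projections, $1$ is the sum of an infinite sequence of
nonzero orthogonal projections. These are equivalent, $M$ being a type III
factor with separable predual. So there is a unital normal homomorphism
$\iota:B(\cH)\to M$.

Realize $A$ as a unital algebra of block diagonal matrices in $M_m(\C)$. Then
$\rho=\Tr(D\,\cdot\,)$ with $D\in A$ positive and invertible, and the same
formula extends $\rho$ to a faithful state on $M_m(\C)$. Lemma \ref{several},
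for $\cK=\C^m$ and the states $\varphi_n\circ\iota$, gives a unital homomorphism
$\pi_0:M_m(\C)\to B(\cH)$ with $\varphi_n\circ\iota\circ\pi_0=\rho$ for all $n$.
Put $\pi=\iota\circ\pi_0\vert_A$. It is injective because $\rho$ is faithful.
\end{proof}

For completeness we add the standard deduction of the corollary.

\begin{proof}[Proof of Corollary \ref{unitary}]
Replace $A$ by $A+\C1$, and take $\pi$ from Theorem \ref{main} with
$\rho=\omega\vert_A$. Let $\{g^{(l)}_{ij}\}$ be matrix units for the $l$th simple
summand of $A$. The projections $g^{(l)}_{11}$ and $\pi(g^{(l)}_{11})$ are
nonzero, so there are $v_l\in M$ with $v_lv_l^*=g^{(l)}_{11}$ and
$v_l^*v_l=\pi(g^{(l)}_{11})$. Then
$u=\sum_{l,i}g^{(l)}_{i1}v_l\,\pi(g^{(l)}_{1i})$ is a unitary with
$u^*xu=\pi(x)$ for $x\in A$.
\end{proof}

\section{Properly infinite algebras}\label{infinite}

Lemma \ref{several} allows $\cK$ to be infinite dimensional, and the type of $M$
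served in Theorem \ref{main} only to provide $\iota$. We therefore also obtain
the following statement. For $M$ with separable predual it is in
\cite[Section 3]{KOS}, where the properly infinite case is reduced to the
type III case by restricting the states to a subfactor.

\begin{thm}\label{general}
Let $\varphi_1,\dots,\varphi_k$ be normal states on a properly infinite
von Neumann algebra $M$, and let $\rho$ be a faithful normal state on $B(\cK)$.
Then there is a unital normal injective homomorphism $\pi:B(\cK)\to M$ with
$\varphi_n\circ\pi=\rho$ for $n=1,\dots,k$.
\end{thm}

\begin{proof}
By the halving lemma \cite[Lemma 6.3.3]{KR}, there are isometries $s,t\in M$
with $ss^*+tt^*=1$. The range projections $p_r$ of $t^rs$, $r\ge1$, are mutually
orthogonal and equivalent to $1$. The projection $p_0=1-\sum_{r\ge1}p_r$
dominates $ss^*$, so it is equivalent to $1$ too. This gives a unital normal
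homomorphism $\iota:B(\cH)\to M$. Apply Lemma \ref{several} to the states
$\varphi_n\circ\iota$ and compose with $\iota$. Injectivity again follows from
the faithfulness of $\rho$.
\end{proof}

\begin{rem}
Our argument needs a type I$_\infty$ subfactor. It therefore does not reprove
the separate result on type II$_1$ factors in \cite[Section 4]{KOS}.
\end{rem}

\end{document}
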